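\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\popo}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\N}{\mathbb{N}}
\newcommand{\az}{\alpha_Z}
\newcommand{\bz}{\beta_Z}
\newcommand{\Sz}{\mathcal{S}_Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Fat points in $\popo$ and their $(0,1)$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert function, fat points, Cohen-Macaulay, Hermite interpolation}
\subjclass[2020]{13D40, 13D02, 13H10}

\begin{abstract}
Guardo and Van Tuyl attached two partitions to a fat point scheme
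$Z\subseteq\popo$. They proved that these partitions give the eventual
values of the Hilbert function of $Z$, and that they are conjugate exactly
when $Z$ is arithmetically Cohen-Macaulay. We give a short proof of both
theorems. The partitions are the row and column sums of a $(0,1)$-matrix
whose ones are the linear conditions imposed by $Z$. A single rank
computation, which rests on interpolation in one variable, then gives the
eventual values for every $Z$ and all the values in the Cohen-Macaulay case.
\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert function $H_Z(a,b)$ of a fat point scheme $Z\subseteq\popo$
counts the independent conditions that $Z$ imposes on forms of bidegree
$(a,b)$. In general it depends on the coordinates of the points. It is
natural to ask how much of it can be found from the multiplicities and from
knowing which points share a ruling.

Giuffrida, Maggioni and Ragusa \cite{GMR} recognized the arithmetically
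Cohen-Macaulay (ACM) zero-dimensional subschemes of $\popo$ by their Hilbert
functions. Guardo \cite{Gu} showed that a fat point scheme $Z$ is ACM
precisely when a set of tuples $\Sz$, built from the multiplicities, is
totally ordered. For reduced points, Van Tuyl \cite{VT1,VT2} described the
eventual values of $H_Z$ and the ACM property by means of two partitions
$\az$ and $\bz$. Guardo and Van Tuyl \cite{GV} extended his results to fat
points. Their two main theorems are the formula for the eventual values
\cite[Theorem 3.2]{GV} and the equivalence of four descriptions of the ACM
property \cite[Theorem 4.8]{GV}. A later account of the subject is
\cite[Chapter 6]{GV2}, and a liaison-theoretic treatment of the ACM property
for reduced points appears in \cite{FGM}.

We reprove both theorems in full (Theorems \ref{eventual} and \ref{acm}).
In \cite{GV}, the first is obtained by treating schemes on one ruling with a
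filtration and Koszul resolutions, and then inducting on the number of
rulings. The second uses a primary decomposition and another induction, and
it quotes the main theorem of \cite{Gu}. Our proof has no induction and no
auxiliary subschemes, and it quotes nothing about points in $\popo$. We write
the conditions imposed by $Z$ as tensor products of Taylor coefficients in
one variable and record them in a $(0,1)$-matrix. Their rank can be read off
in two situations: when $a$ is large, and when the rows of the matrix are
nested (Proposition \ref{rank}). The first situation gives the eventual
values. The second replaces the appeal to \cite{Gu}.

Several ingredients have earlier sources. For reduced points our matrix is
the incidence matrix of the rulings, and $(0,1)$-matrices were brought into
the subject in \cite{VT1}. The count in Lemma \ref{count} is the easy half of
the Gale--Ryser theorem \cite{R}. Tensor products of univariate conditions
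are a standard tool in bivariate interpolation; see \cite{DF,MM}.
Proposition \ref{rank} is analogous to the bounds that Cooper, Harbourne and
Teitler \cite{CHT} obtain in $\mathbb{P}^2$ by residuation. Finally, the
implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ of Theorem \ref{acm} follow
the same ideas as in \cite{GV}.

Section 1 fixes notation. Section 2 introduces the matrix. Section 3
contains the rank computation and the eventual values. In Section 4 we
characterize the ACM schemes and recover their Hilbert functions and
resolutions.

\section{Preliminaries}

Let $K$ be an algebraically closed field of any characteristic, and give
$R=K[x_0,x_1,y_0,y_1]$ the bigrading $\deg x_i=(1,0)$, $\deg y_i=(0,1)$.
We write $(n)_+=\max\{n,0\}$.

Let $Z$ be a nonempty fat point scheme in $\popo$. After a change of
coordinates in each factor, the distinct first coordinates of its points are
$[1:\xi_1],\ldots,[1:\xi_r]$, and the distinct second coordinates are
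$[1:\eta_1],\ldots,[1:\eta_t]$. Put $L_i=x_1-\xi_ix_0$ and
$L'_j=y_1-\eta_jy_0$. Then
\[
I_Z=\bigcap_{i,j}\,(L_i,L'_j)^{m_{ij}},
\]
where $m_{ij}$ is the multiplicity of $P_{ij}=[1:\xi_i]\times[1:\eta_j]$,
taken to be $0$ if $P_{ij}$ is not in the support. The ring $S=R/I_Z$ has
Krull dimension two, and $Z$ is \emph{ACM} if $S$ is Cohen-Macaulay. The
\emph{Hilbert function} of $Z$ is $H_Z(a,b)=\dim_K S_{a,b}$, which is zero
outside $\N^2$. Its \emph{first difference} is
\[
\Delta H_Z(a,b)=H_Z(a,b)-H_Z(a-1,b)-H_Z(a,b-1)+H_Z(a-1,b-1).
\]

\begin{definition}[\cite{Gu,GV}]
Set $l_i=\max_j m_{ij}$, $l'_j=\max_i m_{ij}$, $m=\sum_i l_i$ and
$m'=\sum_j l'_j$. The partitions $\az=(\alpha_1,\ldots,\alpha_m)$ and
$\bz=(\beta_1,\ldots,\beta_{m'})$ list, in nonincreasing order, the numbers
\[
\sum_j (m_{ij}-h)_+\quad(0\le h<l_i)
\qquad\text{and}\qquad
\sum_i (m_{ij}-k)_+\quad(0\le k<l'_j),
\]
respectively. The set $\Sz$ consists of the tuples
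$((m_{i1}-h)_+,\ldots,(m_{it}-h)_+)$ with $1\le i\le r$ and $0\le h<l_i$,
partially ordered componentwise. (Allowing $h\ge l_i$ would only add the
zero tuple, which is comparable with all the others.)
\end{definition}

Partitions are extended by zeros. The \emph{conjugate} of a partition
$\lambda$ is given by $\lambda^*_q=\#\{p\mid\lambda_p\ge q\}$. Let
\[
H_\lambda(a,b)=\sum_{p=1}^{a+1}\min\{\lambda_p,b+1\}
\]
be the number of cells in the first $a+1$ rows and $b+1$ columns of the
Ferrers diagram of $\lambda$. Counting cells by columns gives
\begin{equation}\label{conj}
\sum_{p\ge1}\min\{\lambda_p,q\}=\lambda^*_1+\cdots+\lambda^*_q .
\end{equation}

\begin{remark}\label{ferrers}
Bihomogeneous ideals of $K[x_1,y_1]$ are monomial ideals. So the bigraded
artinian quotients of this ring correspond to the partitions $\lambda$, the
nonzero monomials of the quotient being the $x_1^ay_1^b$ with
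$b<\lambda_{a+1}$. Since $H_Z(a,b)$ is the sum of $\Delta H_Z$ over all
degrees $\le(a,b)$, the function $\Delta H_Z$ is the Hilbert function of the
quotient corresponding to $\lambda$ if and only if $H_Z=H_\lambda$.
\end{remark}

The two main theorems require one textbook fact \cite[\S2.1]{BH}: a standard
graded $K$-algebra is Cohen-Macaulay if and only if a given homogeneous
system of parameters is a regular sequence.

\section{The Matrix of a Fat Point Scheme}

In this section we place $\az$, $\bz$ and $\Sz$ in a single array.

\begin{definition}
Let $M_Z$ be the $m\times m'$ matrix with rows labelled by the pairs $(i,h)$,
$0\le h<l_i$, and columns labelled by the pairs $(j,k)$, $0\le k<l'_j$, whose
entry is $1$ if $h+k<m_{ij}$ and $0$ otherwise.
\end{definition}

The \emph{support} of row $(i,h)$, that is, the set of columns in which it
has a $1$, is
\begin{equation}\label{support}
\{(j,k)\mid 0\le k<(m_{ij}-h)_+\}.
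\end{equation}
Hence the row sums of $M_Z$ are the parts of $\az$, and likewise the column
sums are the parts of $\bz$. The total number of ones is
$\sum_{i,j}\binom{m_{ij}+1}{2}=\deg Z$.

\begin{convention}
We number the rows and columns so that row $p$ has sum $\alpha_p$ and column
$q$ has sum $\beta_q$. The support of row $p$ is denoted $D_p$.
\end{convention}

By \eqref{support}, inclusion of supports is the componentwise order on
$\Sz$. As the sizes $|D_p|=\alpha_p$ do not increase,
\begin{equation}\label{nested}
\Sz\text{ is totally ordered}
\iff D_1\supseteq D_2\supseteq\cdots\supseteq D_m .
\end{equation}

\begin{example}\label{example}
Let $Z=2P_{11}+2P_{12}+2P_{21}$. With both rows and columns in the order
$(1,0),(1,1),(2,0),(2,1)$,
\[
M_Z=\begin{bmatrix}1&1&1&1\\1&0&1&0\\1&1&0&0\\1&0&0&0\end{bmatrix}.
\]
Thus $\az=\bz=(4,2,2,1)$ and $\az^*=(4,3,1,1)$. The two middle rows
correspond to the incomparable tuples $(1,1)$ and $(2,0)$ of $\Sz$.
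\end{example}

The first assertion below is the majorization $\az^*\unrhd\bz$ of
\cite[Theorem 3.16]{GV}.

\begin{lemma}\label{count}
For every $q\ge 1$ we have
$\beta_1+\cdots+\beta_q\le\alpha^*_1+\cdots+\alpha^*_q$.
If $\az^*=\bz$, then $\Sz$ is totally ordered.
\end{lemma}

\begin{proof}
Count the ones in the first $q$ columns row by row, and use \eqref{conj}:
\[
\beta_1+\cdots+\beta_q=\sum_p\big|D_p\cap\{1,\ldots,q\}\big|
\le\sum_p\min\{\alpha_p,q\}=\alpha^*_1+\cdots+\alpha^*_q .
\]
If $\az^*=\bz$, then the inequality is an equality term by term, for every
$q$. Taking $q=\alpha_p$ shows that $D_p=\{1,\ldots,\alpha_p\}$, so the
supports are nested.
\end{proof}

\section{The Eventual Values of the Hilbert Function}

We first recall Hermite interpolation in one variable. For $f\in K[x]$, let
$\varphi_{i,h}(f)$ be the coefficient of $(x-\xi_i)^h$ in the expansion of
$f$ in powers of $x-\xi_i$. Define $\psi_{j,k}$ on $K[y]$ in the same way,
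using $\eta_j$. Call a set of pairs \emph{initial} if it contains $(i,h-1)$
whenever it contains $(i,h)$ with $h>0$.

\begin{lemma}\label{hermite}
If $E$ is an initial set of $n$ pairs, then the functionals $\varphi_{i,h}$
with $(i,h)\in E$, restricted to $K[x]_{\le a}$, span a space of dimension
$\min\{n,a+1\}$. The same holds for the $\psi_{j,k}$ on $K[y]_{\le a}$.
\end{lemma}

\begin{proof}
Their common kernel consists of the multiples of the polynomial
$\prod_{(i,h)\in E}(x-\xi_i)$ of degree $n$. It therefore has dimension
$(a+1-n)_+$.
\end{proof}

We will apply the lemma to two kinds of sets. The labels of the columns in
$D_p$ form an initial set, by \eqref{support}. The labels of the first $n$
rows also form an initial set, because row $(i,h-1)$ has a strictly larger
sum than row $(i,h)$ and so comes before it.

\begin{proposition}\label{rank}
For all $(a,b)\in\N^2$ we have $H_Z(a,b)\ge H_{\az}(a,b)$. Equality holds if
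$a\ge m-1$, and it holds for all $(a,b)$ if $\Sz$ is totally ordered.
\end{proposition}

\begin{proof}
Setting $x_0=y_0=1$, $x_1=x$, $y_1=y$ identifies $R_{a,b}$ with
$K[x]_{\le a}\otimes K[y]_{\le b}$. From now on the functionals are restricted
to these two factors. The ideal $(L_i,L'_j)^{m_{ij}}$ is a monomial ideal in
the variables $x_0,L_i,y_0,L'_j$. So a form lies in it if and only if its
coefficient of $(x-\xi_i)^h(y-\eta_j)^k$ vanishes whenever $h+k<m_{ij}$.
Thus $(I_Z)_{a,b}$ is the common kernel of the functionals
$\varphi_{i,h}\otimes\psi_{j,k}$, one for each $1$ in $M_Z$, and $H_Z(a,b)$ is
the dimension of their span.

Write $\varphi_p$ for the functional of row $p$, and let $W_p$ be the span of
the functionals $\psi_{j,k}$ of the columns in $D_p$. Grouping by rows, and
applying Lemma \ref{hermite} to $D_p$, we get
\[
H_Z(a,b)=\dim_K\sum_{p=1}^m\varphi_p\otimes W_p,
\qquad \dim_K W_p=\min\{\alpha_p,b+1\}.
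\]
Let $n=\min\{m,a+1\}$. By Lemma \ref{hermite} again,
$\varphi_1,\ldots,\varphi_n$ are linearly independent. So the sum of the
first $n$ terms is direct, and its dimension is $H_{\az}(a,b)$. This proves
the inequality. If $a\ge m-1$, there are no other terms.

Suppose that $a<m-1$ and that $\Sz$ is totally ordered. Then
$\varphi_1,\ldots,\varphi_n$ is a basis of the dual of $K[x]_{\le a}$, and
$W_1\supseteq\cdots\supseteq W_m$ by \eqref{nested}. For $p>n$ it follows that
\[
\varphi_p\otimes W_p\subseteq\sum_{s=1}^n\varphi_s\otimes W_p
\subseteq\sum_{s=1}^n\varphi_s\otimes W_s ,
\]
so the other terms add nothing.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2 and Corollary 3.4]{GV}}]\label{eventual}
Let $Z$ be a fat point scheme in $\popo$, and let $(a,b)\in\N^2$.
\begin{enumerate}
\item[$(i)$] If $a\ge m-1$, then $H_Z(a,b)=\alpha^*_1+\cdots+\alpha^*_{b+1}$.
\item[$(ii)$] If $b\ge m'-1$, then $H_Z(a,b)=\beta^*_1+\cdots+\beta^*_{a+1}$.
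\item[$(iii)$] If $a\ge m-1$ and $b\ge m'-1$, then
$H_Z(a,b)=\sum_{i,j}\binom{m_{ij}+1}{2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part $(i)$ is Proposition \ref{rank} combined with \eqref{conj}, and $(ii)$
follows by exchanging the factors of $\popo$. In $(iii)$ every
$\alpha_p\le m'\le b+1$, so $H_Z(a,b)=\sum_p\alpha_p$ is the number of ones
in $M_Z$.
\end{proof}

For instance, the scheme of Example \ref{example} has
$H_Z(a,b)=4,7,8,9,9,\ldots$ for $b=0,1,2,\ldots$ as soon as $a\ge3$.

\section{Fat Point Schemes that are ACM}

We now turn to the second main theorem.

\begin{theorem}[{\cite[Theorem 4.8]{GV}}]\label{acm}
For a fat point scheme $Z$ in $\popo$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $Z$ is ACM;
\item[$(ii)$] $\Delta H_Z$ is the Hilbert function of a bigraded artinian
quotient of $K[x_1,y_1]$;
\item[$(iii)$] $\az^*=\bz$;
\item[$(iv)$] $\Sz$ is totally ordered.
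\end{enumerate}
When they hold, $H_Z=H_{\az}$.
\end{theorem}

\begin{proof}
By Remark \ref{ferrers}, condition $(ii)$ says that $H_Z=H_\lambda$ for some
partition $\lambda$.

$(ii)\Rightarrow(iii)$. For $a\gg0$ we have
$H_\lambda(a,b)=\lambda^*_1+\cdots+\lambda^*_{b+1}$, and for $b\gg0$ we have
$H_\lambda(a,b)=\lambda_1+\cdots+\lambda_{a+1}$. Comparison with Theorem
\ref{eventual} gives $\lambda^*=\az^*$ and $\lambda=\bz^*$. Hence
$\az^*=\bz$.

$(iii)\Rightarrow(iv)$. This is Lemma \ref{count}.

$(iv)\Rightarrow(ii)$. Proposition \ref{rank} gives $H_Z=H_{\az}$, which is
also the final assertion.

$(i)\Rightarrow(ii)$. The ideal $I_Z$ contains $\prod_iL_i^{l_i}$ and
$G=\prod_j(L'_j)^{l'_j}$. So $S/(x_0,y_0)S$ is a bigraded quotient of
$K[x_1,y_1]/(x_1^m,y_1^{m'})$, and $x_0,y_0$ is a system of parameters of $S$.
If $Z$ is ACM, it is a regular sequence, and then $S/(x_0,y_0)S$ has Hilbert
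function $\Delta H_Z$.

$(ii)\Rightarrow(i)$. We show that $x_0,y_0$ is a regular sequence. The
variable $x_0$ is a nonzerodivisor modulo each nonunit ideal
$(L_i,L'_j)^{m_{ij}}$, and hence on $S$. Let $B=K[y_0,y_1]$. The part of
$S/x_0S$ of degree $a$ in the $x$-variables is generated over $B$ by $x_1^a$.
So, as a $B$-module,
\[
S/x_0S\cong\bigoplus_{a\ge0}B/J_a,
\]
where each $J_a$ is a homogeneous ideal containing $G$. Fix $a$ and put
$d=\lambda_{a+1}$. Then
\[
\dim_K(B/J_a)_b=H_Z(a,b)-H_Z(a-1,b)=\min\{d,b+1\}.
\]
Thus $J_a$ contains a nonzero form $g$ of degree $d$. Since $B/gB$ has this
same Hilbert function, $J_a=gB$. Now $g$ divides $G$, which is not divisible
by $y_0$. Therefore multiplication by $y_0$ is injective on every $B/J_a$,
and so on $S/x_0S$.
\end{proof}

\begin{remark}
The equivalence of $(i)$ and $(iv)$, together with the formula for $H_Z$, is
Guardo's theorem \cite[Theorem 2.1]{Gu}. The equivalence of $(i)$ and $(ii)$
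goes back to \cite{GMR}. Neither was assumed above. If the support of $Z$
lies on one ruling, then $r=1$ or $t=1$, and $\Sz$ is totally ordered. So the
Hilbert function of such a scheme \cite[Theorem 2.2]{GV}, from which the
original proof starts, is a special case of Proposition \ref{rank}.
\end{remark}

We finish by recovering the resolution of an ACM scheme. Recall that
$\alpha_{m+1}=0$.

\begin{corollary}[{\cite[Theorem 4.11]{GV}}]
Suppose that $Z$ is ACM, and let
$T=\{p\mid 1\le p\le m,\ \alpha_p>\alpha_{p+1}\}$. Then the bigraded minimal
free resolution of $I_Z$ has the form
\[
0\longrightarrow\bigoplus_{p\in T}R(-p,-\alpha_p)
\longrightarrow R(0,-\alpha_1)\oplus\bigoplus_{p\in T}R(-p,-\alpha_{p+1})
\longrightarrow I_Z\longrightarrow0 .
\]
\end{corollary}

\begin{proof}
The sequence $x_0,y_0$ is regular on $R$ and on $S$. So the minimal free
resolution of $S$ reduces modulo $(x_0,y_0)$ to that of
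$S/(x_0,y_0)S=K[x_1,y_1]/J$ over $K[x_1,y_1]$
\cite[Proposition 1.1.5]{BH}. By Theorem \ref{acm} and Remark \ref{ferrers},
$J$ is the monomial ideal corresponding to $\az$. Its minimal generators are
$y_1^{\alpha_1}$ and the $x_1^py_1^{\alpha_{p+1}}$ with $p\in T$. For a
monomial ideal in two variables, with minimal generators listed by increasing
power of $x_1$, the syzygy module is free on the relations between
consecutive generators \cite[Proposition 3.1]{MS}. The degrees of these
relations are those of the least common multiples, which here are
$x_1^py_1^{\alpha_p}$ for $p\in T$.
\end{proof}

\end{document}
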